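\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\lin}{\mathcal{L}}
\newcommand{\pker}{\mathcal{P}}
\newcommand{\inv}{\mathcal{S}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{exa}{Example}
\newtheorem{rem}{Remark}

\begin{document}

\title{Geometric response for Lindblad dynamics\\ from a first order estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Avron, Fraas and Graf on geometric response. It states that, in an iso-spectral family of Lindbladians, the response matrix of the fluxes is given by the commutator of the generators, and equals the adiabatic curvature when the stationary state is a projection. The original proof rests on an adiabatic expansion with a second order remainder. We replace the expansion by two applications of the contraction property, one to the adiabatic error and one to its derivative in the moving frame. The argument also identifies the transient caused by an abrupt start, and covers some Lindbladians without a gap.
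\end{abstract}

\section{Introduction}

We seek an elementary explanation of the geometric response of slowly driven open quantum systems. For closed systems this response is familiar from \cite{ASY,BR}. Avron, Fraas and Graf \cite[Theorem 10]{AFG} extended it to Lindbladians $\lin$ that are moved by unitaries with generators $G_\mu$. They found that the flux of $G_\mu$ responds to a drive in the direction $\nu$ with the coefficient $-i\tr([G_\mu,G_\nu]\sigma)$, where $\sigma$ is the instantaneous stationary state.

A flux measures the velocity of the state. In slow time the state obeys $\e\dot\rho=\lin\rho$, so the flux $\lin^*X$ has expectation $\e\tr(X\dot\rho)$. The adiabatic theorem gives $\rho=\sigma+O(\e)$. If this relation may be differentiated,
\begin{equation}\label{goal}
\dot\rho=\dot\sigma+O(\e),
\end{equation}
then the response formula follows from the cyclicity of the trace. All the analysis is therefore in Eq.~(\ref{goal}). It does need a proof, because a small error can oscillate rapidly.

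\begin{exa}[Spin in a rotating field]\label{spin}
A spin is aligned with a magnetic field, which is suddenly set into slow rotation. The spin then precesses on a cone of opening about $\e$, with frequency about $1/\e$. It stays close to the field, but its velocity does not stay close to that of the field.
\end{exa}

The route taken in \cite{AFG} is to determine $\rho$ up to $O(\e^2)$ and then apply $\e^{-1}\lin$. That accuracy comes from the slow manifold expansion of \cite[Theorem 6]{AFGG}. There one splits the state along the moving kernel and range of $\lin$ and constructs the propagator of parallel transport. Three corrections to $\sigma$ are then needed: a first order one in the range, a first order one in the kernel, which depends on the history of the drive, and a second order one in the range, which controls the remainder. Only the first of them contributes to the response.

The proof below uses only that first correction, and every estimate in it is of first order. The point is that an iso-spectral Lindbladian commutes with the time derivative taken in the moving frame. The derivative of the adiabatic error hence solves the same Lindblad equation as the error itself, again with a source of size $\e$. Since Lindblad evolutions contract, both are of size $\e$, provided they start out so. This is Prop.~\ref{velocity}.

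The ingredients are old. The bound on the error is the usual adiabatic estimate, which goes back to Kato \cite{Kato} and is the lowest order case of the expansion in \cite{AFGG}. Bounding derivatives by differentiating a stiff equation is the idea behind the bounded derivative principle of Kreiss \cite{Kreiss}. The moving frame is a standard tool for the response of closed systems \cite{KSMP}, and the final trace identities are those of \cite{AFG}. Our contribution is to combine them so that the expansion is not needed. Related response formulas are derived in \cite{AFGK} by a first order computation and in \cite{ABFJ} from a Kubo formula. A short adiabatic theorem for Lindblad type equations appears in \cite{CR}; it bounds the fidelity of the state, which does not control its velocity.

We allow the drive to start with any velocity. As Example~\ref{spin} suggests, a nonzero initial velocity adds a transient to Eq.~(\ref{goal}). It is not displayed in \cite{AFG}, but keeping track of it costs nothing.

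\section{Lindbladians}

A Lindbladian \cite{Lindblad} acts on trace class operators $x$ by
\[
\lin x=-i[H,x]+\sum_{\alpha=1}^n\bigl(2\Gamma_\alpha x\Gamma_\alpha^*-\Gamma_\alpha^*\Gamma_\alpha x-x\Gamma_\alpha^*\Gamma_\alpha\bigr),\qquad H=H^*.
\]
We work in the setting of \cite{AFG}, where the Hilbert space may be infinite dimensional.

\begin{assumption}\label{bounded}
The operators $H,\Gamma_1,\dots,\Gamma_n$ are bounded.
\end{assumption}

The dual $\lin^*$ is defined on bounded $X$ by $\tr((\lin^*X)x)=\tr(X\lin x)$. We need one standard inequality in the trace norm $\|\cdot\|_1$, and include its proof.

\begin{prop}[Contraction]\label{contraction}
Let $\lin(s)$, $0\le s\le1$, be Lindbladians and $\e>0$. If $x$ is a $C^1$ solution of $\dot x=\e^{-1}\lin x+f$ with $f$ continuous, then
\[
\|x(s)\|_1\le\|x(0)\|_1+\int_0^s\|f(s')\|_1\,ds'.
\]
\end{prop}

\begin{proof}
Fix $s$. For $h>0$ put $V_0=1-h(iH+\sum_\alpha\Gamma_\alpha^*\Gamma_\alpha)$ and $V_\alpha=\sqrt{2h}\,\Gamma_\alpha$. Then
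\[
\sum_{j=0}^nV_jxV_j^*=x+h\lin x+O(h^2),\qquad \sum_{j=0}^nV_j^*V_j=1+O(h^2).
\]
By Cauchy--Schwarz, $\sum_j\|V_ju\|\,\|V_jv\|\le1+O(h^2)$ uniformly in unit vectors $u,v$. The singular value decomposition of $x$ now gives $\|x+h\lin x\|_1\le\|x\|_1+O(h^2)$. So the upper right derivative of $\|x(s)\|_1$ is at most $\|f(s)\|_1$.
\end{proof}

\section{Controlled Lindbladians}

\subsection{The moving frame}

Let $U(\phi)$ be unitaries depending on controls $\phi\in\mathcal M$. A hat marks an operator seen in the moving frame, $\hat x=U^*xU$.

\begin{assumption}[Iso-spectral family]\label{iso}
$U(\phi)$ is smooth in norm and
\[
H(\phi)=U\hat HU^*,\qquad\Gamma_\alpha(\phi)=U\hat\Gamma_\alpha U^*,\qquad\sigma(\phi)=U\hat\sigma U^*,
\]
with $\hat H,\hat\Gamma_\alpha,\hat\sigma$ independent of $\phi$. The operator $\hat\sigma$ is trace class and is stationary for the Lindbladian $\hat\lin$ of $\{\hat H,\hat\Gamma_\alpha\}$, that is, $\hat\lin\hat\sigma=0$.
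\end{assumption}

The Lindbladian at $\phi$ is thus $\lin x=U(\hat\lin\hat x)U^*$, and $\lin\sigma=0$. The normalization of $\sigma$ plays no role, so it may be a projection of any finite rank. The generators\footnote{In \cite{AFG} the generators are written as $iU^*\partial_\mu U$, which is our $\hat G_\mu$. The traces below have the same value in both frames.} are the bounded operators
\begin{equation}\label{generators}
G_\mu=i(\partial_\mu U)U^*,\qquad\text{so that}\qquad\partial_\mu\sigma=-i[G_\mu,\sigma].
\end{equation}

Fix a smooth path $\phi(s)$, $0\le s\le1$. A dot denotes $d/ds$ and $G=G_\nu\dot\phi^\nu$, with repeated indices summed. The time derivative in the moving frame is
\[
\nabla x:=U\,\frac{d\hat x}{ds}\,U^*=\dot x+i[G,x].
\]
It satisfies
\begin{equation}\label{commute}
\nabla(\lin x)=\lin\nabla x,\qquad\frac{d}{ds}\nabla x=\nabla\dot x+i[\dot G,x].
\end{equation}
The first identity holds because $\hat\lin$ is constant, and the second is the product rule.

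\subsection{Parallel transport}

\begin{assumption}[Gap]\label{gap}
The point $0$ is isolated in the spectrum of $\lin$. The Riesz projection
\[
\pker=\frac1{2\pi i}\oint(z-\lin)^{-1}dz,
\]
taken over a small circle around $0$, projects onto $\Ker\lin$ along $\Ran\lin$.
\end{assumption}

Following \cite{AFG}, we call $\sigma(\phi)$ an \emph{integral of parallel transport} if $\pker\,\partial_\mu\sigma=0$ for all $\mu$. There is no restriction on the dimension of $\Ker\lin$.

The gap and parallel transport will be used only through one consequence:
\begin{equation}\label{solvable}
\dot\sigma=\lin a\quad\text{for a smooth trace class function }a(s).
\end{equation}
Indeed, $\lin(z-\lin)^{-1}=z(z-\lin)^{-1}-1$ shows that
\begin{equation}\label{inverse}
\inv=-\frac1{2\pi i}\oint(z-\lin)^{-1}\frac{dz}z\qquad\text{satisfies}\qquad\lin\inv=\inv\lin=1-\pker.
\end{equation}
One circle serves for all $\phi$, so $\inv$ is smooth, and we take $a=\inv\dot\sigma$.

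\section{Adiabatic evolution}

The state $\rho$ and the \emph{transient} $\tau$ are the solutions of
\begin{align*}
\e\dot\rho&=\lin\rho,&\rho(0)&=\sigma(0),\\
\e\dot\tau&=\lin\tau,&\tau(0)&=\dot\sigma(0).
\end{align*}
They are smooth, since $\lin$ is bounded and smooth in $s$. If the drive starts from rest, $\dot\phi(0)=0$, then $\tau$ vanishes identically. From now on, $O(\e)$ is uniform in $s\in[0,1]$ and, for operators, refers to the trace norm.

\begin{prop}[Velocity of the state]\label{velocity}
Under Assumptions~\ref{bounded}, \ref{iso} and Eq.~(\ref{solvable}),
\[
\rho=\sigma+O(\e),\qquad\dot\rho=\dot\sigma-\tau+O(\e).
\]
\end{prop}

\begin{proof}
Since $\lin\sigma=0$ and $\lin a=\dot\sigma$, the error $x=\rho-\sigma-\e a$ obeys
\begin{equation}\label{error}
\dot x=\e^{-1}\lin x-\e\dot a,\qquad x(0)=-\e a(0).
\end{equation}
Prop.~\ref{contraction} gives $x=O(\e)$, which is the first claim.

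Now apply $\nabla$ to Eq.~(\ref{error}). By Eq.~(\ref{commute}), $y=\nabla x+\tau$ obeys
\[
\dot y=\e^{-1}\lin y-\e\nabla\dot a+i[\dot G,x],\qquad y(0)=-\e(\nabla a)(0),
\]
where the initial value comes from $\rho(0)=\sigma(0)$ and $\dot\rho(0)=\e^{-1}\lin\sigma(0)=0$. The source is $O(\e)$ by the first step, so Prop.~\ref{contraction} gives $y=O(\e)$. Hence
\[
\dot\rho-\dot\sigma+\tau=y-i[G,x]+\e\dot a=O(\e).\qedhere
\]
\end{proof}

\section{Response of fluxes}

The flux of $G_\mu$ is the observable $\lin^*G_\mu$. Its expectation, per unit of slow time, is
\begin{equation}\label{flux}
J_\mu(s):=\e^{-1}\tr\bigl((\lin^*G_\mu)\rho\bigr)=\tr(G_\mu\dot\rho).
\end{equation}

\subsection{Geometric magnetism}

We can now prove the main theorem of \cite{AFG}.

\begin{thm}[Geometric response]\label{main}
Let Assumptions~\ref{bounded}--\ref{gap} hold and let $\sigma(\phi)$ be an integral of parallel transport. Then, along any smooth path,
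\begin{equation}\label{response}
J_\mu(s)=F_{\mu\nu}(\phi)\,\dot\phi^\nu-\tr(G_\mu\tau)+O(\e),
\end{equation}
where $\tau=0$ if the drive starts from rest. The response matrix is the antisymmetric matrix
\begin{equation}\label{lie}
F_{\mu\nu}=\tr(G_\mu\partial_\nu\sigma)=-i\tr\bigl([G_\mu,G_\nu]\sigma\bigr).
\end{equation}
When $\sigma=P$ is a projection, with complement $P_\perp=1-P$, it is the adiabatic curvature
\begin{equation}\label{curvature}
F_{\mu\nu}=i\tr\bigl(P_\perp[\partial_\mu P,\partial_\nu P]\bigr).
\end{equation}
\end{thm}

\begin{proof}
Inserting Prop.~\ref{velocity} in Eq.~(\ref{flux}) gives Eq.~(\ref{response}) with $F_{\mu\nu}=\tr(G_\mu\partial_\nu\sigma)$. Eq.~(\ref{generators}) and the cyclicity of the trace give Eq.~(\ref{lie}).

For $\sigma=P$, Eq.~(\ref{generators}) gives $P_\perp\partial_\mu P=-iP_\perp G_\mu P$ and $(\partial_\nu P)P_\perp=iPG_\nu P_\perp$. Therefore
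\[
\tr(P_\perp\,\partial_\mu P\,\partial_\nu P)=\tr(P_\perp G_\mu PG_\nu)=\tr(G_\nu G_\mu P)-\tr(PG_\mu PG_\nu).
\]
The last term is symmetric in $\mu,\nu$, so antisymmetrizing yields Eq.~(\ref{curvature}).
\end{proof}

Since the proof needs only Eq.~(\ref{solvable}), it also reaches cases that Assumption~\ref{gap} excludes.

\begin{exa}[A gap in $H$ only]
Under Assumptions~\ref{bounded} and \ref{iso}, let $\sigma=P$ be a finite rank projection with $HP=0$, $H\ge\Delta P_\perp$ for some $\Delta>0$, and $\Gamma_\alpha P=0$. The operator $K=iH+\sum_\alpha\Gamma_\alpha^*\Gamma_\alpha$ commutes with $P$ and is invertible on $\Ran P_\perp$, where its imaginary part is at least $\Delta$. We have $\lin(xP)=-KxP$, so $b=-K^{-1}P_\perp\dot PP$ satisfies
\[
\lin(b+b^*)=P_\perp\dot PP+P\dot PP_\perp=\dot P.
\]
This is Eq.~(\ref{solvable}), and the conclusions of Theorem~\ref{main} hold whether or not $\lin$ has a gap.
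\end{exa}

That only a block of $\lin$ has to be inverted in such situations was observed, in finite dimensions, in \cite{ABFJ}.

\subsection{Abrupt starts}

In \cite{AFG} the response is written without the term $\tr(G_\mu\tau)$. We have seen that this is right for a drive that starts from rest. For any other drive it is right on average, and it is right at each $s>0$ if the system relaxes.

\begin{prop}[Loss of the transient]\label{transient}
In the setting of Theorem~\ref{main}:
\begin{enumerate}
\item[(A)] $\int_0^s\bigl(J_\mu-F_{\mu\nu}\dot\phi^\nu\bigr)ds'=O(\e)$.
\item[(B)] If the nonzero spectrum of $\lin$ lies in the open left half-plane, then $J_\mu=F_{\mu\nu}\dot\phi^\nu+O(\e+e^{-\gamma s/\e})$ for some $\gamma>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(A) The integrand is $\tr(G_\mu(\dot\rho-\dot\sigma))$. Integrate by parts and use $\rho-\sigma=O(\e)$.

(B) Define $w$ by $\hat w(s)=e^{s\hat\lin/\e}\hat\tau(0)$. The nonzero spectrum is compact and $\pker\tau(0)=0$, so $\|w(s)\|_1\le Ce^{-\gamma s/\e}$ for some $C,\gamma>0$. From $\nabla w=\e^{-1}\lin w$ we get
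\[
\frac d{ds}(\tau-w)=\e^{-1}\lin(\tau-w)+i[G,w],\qquad(\tau-w)(0)=0.
\]
As $\int_0^1\|w\|_1\,ds\le C\e/\gamma$, Prop.~\ref{contraction} gives $\tau=w+O(\e)$.
\end{proof}

Without relaxation the term cannot be dropped in general. The underlying oscillation of the state is described in \cite{AFGG}.

\begin{exa}[Spin in a rotating field: Example~\ref{spin} continued]
Let $S_1,S_2,S_3$ be the spin $1/2$ matrices and
\[
\hat H=S_3,\qquad\hat\Gamma_\alpha=0,\qquad\hat\sigma=\tfrac12+S_3,\qquad U=e^{-i\phi^1S_1}e^{-i\phi^2S_2}.
\]
The hypotheses of Theorem~\ref{main} hold, because $[\hat G_\mu,\hat\sigma]$ is off-diagonal. On the path $\phi=(s,0)$ we have $\hat G_\mu=S_\mu$ and $d\hat\rho/ds=-i[\e^{-1}S_3-S_1,\hat\rho]$. The Bloch vector of $\hat\rho$ thus starts at $(0,0,1)$ and precesses about $(-1,0,\e^{-1})$ with frequency $\omega=\sqrt{1+\e^{-2}}$. Since $\hat\lin^*S_2=S_1$,
\[
J_2(s)=\e^{-1}\tr(S_1\hat\rho)=-\frac{1-\cos\omega s}{2(1+\e^2)},\qquad F_{21}=-\frac12.
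\]
The flux oscillates about the geometric value and, at any fixed $s>0$, has no limit as $\e\to0$.
\end{exa}

\section{Concluding remarks}

Geometric response follows from three facts: the evolution contracts, $\dot\sigma$ lies in the range of $\lin$, and $\lin$ is constant in the moving frame. The drift of the state within $\Ker\lin$ never has to be computed. The second order statement that is the input of the original proof comes out as a by-product. For a drive that starts from rest, applying $\e\inv$ to Eq.~(\ref{goal}) gives $(1-\pker)\rho=\e\inv\dot\sigma+O(\e^2)$.

Like the original theorem, our proof concerns bounded generators. Unbounded ones would call for a version of Prop.~\ref{contraction} in a norm that controls $[G,x]$ and $[\dot G,x]$.

\appendix

\section{Families that are not iso-spectral}

This appendix is not used above. It shows that the same argument gives the response of fluxes in a general family, \cite[Theorem 9]{AFG}, at the price of Gronwall's inequality.

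\begin{prop}[Velocity of the state, general case]\label{general}
Let $\lin(s)$ be a smooth family of Lindbladians satisfying Assumptions~\ref{bounded} and \ref{gap}, with a gap that is uniform in $s$. Let $\lin\sigma=0$, $\pker\dot\sigma=0$ and $\dot\sigma(0)=0$. Then $\dot\rho=\dot\sigma+O(\e)$. In particular, for bounded $X$,
\[
\e^{-1}\tr\bigl((\lin^*X)\rho\bigr)=\tr(X\dot\sigma)+O(\e).
\]
\end{prop}

\begin{proof}
$\pker$ and $\inv$ are smooth, and so is $\sigma$, because $\dot\sigma=\dot\pker\sigma$. With $a=\inv\dot\sigma$, Eq.~(\ref{error}) and the bound $x=O(\e)$ hold as before. Differentiating $\lin\pker=0$ and using $1=\pker+\inv\lin$ gives
\[
\dot\lin=-\lin\dot\pker+\dot\lin\inv\lin.
\]
Put $y=\dot x-\dot\pker x$. Both $\dot x$ and $\e^{-1}\lin x$ equal $y+O(\e)$, so differentiating Eq.~(\ref{error}) yields
\[
\dot y=\e^{-1}\lin y+(\dot\lin\inv-\dot\pker)y+O(\e),\qquad y(0)=O(\e).
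\]
By Prop.~\ref{contraction}, $\|y(s)\|_1\le C\e+C\int_0^s\|y\|_1\,ds'$. Gronwall's inequality gives $y=O(\e)$, and hence $\dot\rho-\dot\sigma=\dot x+\e\dot a=O(\e)$.
\end{proof}

\begin{rem}
Prop.~\ref{general} makes no reference to $U$. For a drive that starts from rest, Theorem~\ref{main} therefore remains true if $\lin$ is smooth while $U$ is only once differentiable.
\end{rem}

\end{document}
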